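\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:picard}}
\newtheorem*{thmB}{Theorem \ref{thm:morita}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\til}{\widetilde}
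\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\OutAut}{OutAut}

\title[The Picard group of a \MakeLowercase{b}-symplectic manifold]{A short computation of the Picard group of a \MakeLowercase{b}-symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Villatoro's formula for the Picard group of a stable b-symplectic manifold, and of his Morita classification. After the symplectic groupoid is pulled back to a union of immersed strips, every Morita equivalence becomes an explicit isomorphism of groupoids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two integrable Poisson manifolds are Morita equivalent, in the sense of Xu \cite{Xu}, when their symplectic groupoids are joined by a symplectic bimodule. Bursztyn and Weinstein \cite{BW} organized the self-equivalences of $M$ into the \emph{Picard group} $\Pic(M)$. For compact b-symplectic surfaces, Morita equivalence was studied in \cite{BR,BW} and the Picard group was determined by Radko and Shlyakhtenko \cite{RS}. Villatoro \cite{V} (see also \cite[Chapter 4]{V2}) solved both problems for \emph{stable} b-symplectic manifolds of any dimension. His answer uses a graph $\Gr$ decorated with fundamental groups, the \emph{discrete presentation} of $M$. A similar graph had appeared in the work of Gualtieri and Li \cite{GL}.

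We give a new proof of the two main results of \cite{V}. The first is the following, where $N$ counts the components of the singular locus.

\begin{thmA}
For a stable b-symplectic manifold $M$ with discrete presentation $\Gr$,
\[ \Pic(M)\cong\bigl(\OutAut(\Gr)\ltimes\R^N\bigr)/H, \]
where $H\cong\Z^N$ is an explicit discrete normal subgroup.
\end{thmA}

The second comes out of the same argument.

\begin{thmB}
Two stable b-symplectic manifolds are Morita equivalent exactly when their discrete presentations are isomorphic.
\end{thmB}

The proof in \cite{V} restricts the symplectic groupoid to embedded transverse cylinders. A bimodule over a cylinder need not have a bisection. For this reason groupoids and bimodules are first classified over the affine plane, then pushed down to cylinders using holonomy data, and finally glued by cocycles. We replace each cylinder by an \emph{immersed} strip and never pass to a quotient. The holonomy is then part of the groupoid, and every bimodule has a global bisection covering $(x,y)\mapsto(\pm x,y+c)$. What remains is to list the groupoid isomorphisms covering such maps, and two formulas do that. No abstract integrations have to be classified, and no bimodule has to be built by descent or gluing. The argument also applies without stability when the singular locus is compact (Theorem \ref{thm:nonstable}).

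Several ingredients are borrowed. The reduction to a two-dimensional Poisson transversal comes from \cite{V}. Distinguished bisections near the singular locus go back to \cite{RS}, and the normalization in Step 1 of Proposition \ref{prop:exist} is a variant of the one in \cite[\S5]{V}. Our description of the groupoid over the strips resembles the gluing construction of \cite{GL} and Bischoff's van Kampen model for logarithmic tangent groupoids \cite{Bi}. Our isomorphisms are a form of Bass's isomorphisms of graphs of groups \cite{Ba}. No result of \cite{V} is used in the proofs.

Sections \ref{sec:stable} and \ref{sec:picard} fix notation and recall general facts. Section \ref{sec:strategy} carries out the reduction to strips, and Section \ref{sec:rigid} constructs the bisections. The main theorems are proved in Section \ref{sec:main}, where we also match our definitions with those of \cite{V}. Section \ref{sec:examples} contains examples and the extension beyond the stable case.

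\section{Stable b-symplectic structures}\label{sec:stable}

A Poisson manifold $(M^{2n},\pi)$ is \emph{b-symplectic} if $\wedge^n\pi$ vanishes transversely. Its zero set $Z$ is the \emph{singular locus}. We write $Z_i$, $i\in I$, for the components of $Z$ and put $N=|I|$, which may be infinite. By $\R^N$ and $\Z^N$ we mean all functions on $I$. We assume that $M$ is oriented and that each component of $M$ meets $Z$. The latter is implicit in \cite{V}, where the transversal has to meet every leaf.

\begin{example}[The strip]
Let $S=(-1,1)\times\R$ carry the singular form $\omega=\frac{dx}{x}\wedge dy$. The line $x=0$, its \emph{axis}, separates it into two \emph{half-strips}.
\end{example}

\begin{definition}
$M$ is \emph{stable} if each $Z_i$ has a neighborhood $U_i\cong(-1,1)\times Z_i$ in which
\[ Z_i=\frac{\R\times L_i}{(y+\rho_i,q)\sim(y,f_i(q))},\qquad \pi\inv=\frac{dx}{x}\wedge dy+\omega_i . \]
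Here $(L_i,\omega_i)$ is a connected symplectic manifold, $f_i$ is a symplectomorphism, and $\rho_i>0$ is the \emph{modular period}.
\end{definition}

In \cite{V} the collar is written $\R\times Z_i$. Our condition is weaker, and the width of the collar is immaterial because $x$ can be rescaled. We choose $x$ to be positive on the side where $\wedge^n\pi$ agrees with the orientation.

The universal cover of $U_i$ is the product Poisson manifold $S\times\til L_i$. Fix $q_i\in\til L_i$, and let $\Gamma_i=\pi_1(Z_i)$ be based at the image of $(0,0,q_i)$. We compose paths from right to left. Accordingly, $\gamma\in\Gamma_i$ acts by the deck transformation that takes the end of the lift of $\gamma$ at the base point back to the base point. This action has the form
\begin{equation}\label{eq:deck}
\gamma\cdot(x,y,q)=(x,\,y-\ell_i(\gamma),\,\gamma q),\qquad \ell_i(\gamma)=\int_\gamma dy .
\end{equation}
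The homomorphism $\ell_i$ has image $\rho_i\Z$ and kernel $H_i=\pi_1(L_i)$.

Let $T=\bigsqcup_{i\in I}S_i$ be a disjoint union of copies of $S$, and let $T^\circ$ be the complement of the axes. Define an immersion
\[ \tau:T\to M,\qquad \tau(u)=[u,q_i]\in U_i\quad\text{for }u\in S_i . \]
A pair $\kappa=(i,\pm)$ is called a \emph{half-edge} of $i$. It labels a half-strip $S_\kappa\subset S_i$ and the point $v_\kappa\in M\setminus Z$ which is the image of $(\pm\frac12,0)\in S_\kappa$.

\begin{definition}\label{def:presentation}
The \emph{discrete presentation} $\Gr$ of $M$ consists of:
\begin{itemize}
\item the groups $\Gamma_i$ and the homomorphisms $\ell_i:\Gamma_i\to\R$;
\item the discrete groupoid $\V$ whose objects are the half-edges and whose arrows $\lambda\to\kappa$ are the homotopy classes of paths in $M\setminus Z$ from $v_\lambda$ to $v_\kappa$;
\item for $\kappa=(i,\pm)$, the homomorphism $\phi_\kappa$ from $\Gamma_i$ to the isotropy group $\V_\kappa$ induced by $Z_i\cong\{\pm\frac12\}\times Z_i\subset M\setminus Z$.
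\end{itemize}
\end{definition}

This is the decorated graph of \cite{V}, stated without choosing base points in the open leaves or splittings of $\ell_i$; see \S\ref{sec:dictionary}.

\section{Picard groups}\label{sec:picard}

\subsection{Symplectic groupoids}
We write $\s,\t$ for source and target, and $\Sigma(M)$ for the source-simply-connected symplectic groupoid of $M$. It exists for every b-symplectic manifold, and its arrows are cotangent paths modulo cotangent homotopy \cite{CF1,CF2}. Over an open leaf it is the fundamental groupoid, with the form $\t^*\pi\inv-\s^*\pi\inv$. Arrow spaces and bimodules are allowed to be non-Hausdorff.

Let $\G\rightrightarrows X$ and $\G'\rightrightarrows X'$ be Lie groupoids. A \emph{$(\G',\G)$-bibundle} is a manifold $P$ with surjective submersions $J:P\to X$ and $J':P\to X'$, a left $\G'$-action along $J'$, and a commuting right $\G$-action along $J$. The left action must be principal on the fibers of $J$, and the right action on those of $J'$. Such a $P$ induces a bijection of orbits, in which $O$ corresponds to $O'$ when $J\inv(O)=J'^{-1}(O')$.

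If the groupoids are symplectic, a \emph{bimodule} is a bibundle with a symplectic form $\Omega^P$ which is multiplicative for both actions. That is, its pullback under either action map is the sum of the forms on the two factors. The groupoids are \emph{Morita equivalent} if a bimodule exists. For Poisson manifolds the term refers to $\Sigma(M)$ and $\Sigma(M')$.

The next fact is standard for embeddings \cite{CF2}. We need it for immersions.

\begin{lemma}\label{lem:pullback}
Let $\mathcal H$ be a symplectic groupoid of $(M,\pi)$. Let $\tau:X\to M$ be an immersion which meets every orbit and on whose conormal spaces $\pi$ is nondegenerate. Then
\[ \tau^*\mathcal H=\{(u',h,u):\t(h)=\tau(u'),\ \s(h)=\tau(u)\}\rightrightarrows X, \]
with the form pulled back from $\mathcal H$, is a symplectic groupoid Morita equivalent to $\mathcal H$.
\end{lemma}

\begin{proof}
Let $f:W\to M$ be a Poisson map with $W$ symplectic. The bivector of $W$ takes the value $\pi(\xi,\eta)$ on $f^*\xi,f^*\eta$. Hence $f$ is transverse to $\tau$, and the immersion $W\times_MX\to W$ has nondegenerate conormal spaces, so it is symplectic. Apply this to $\s:\mathcal H\to\overline M$ and to $(\t,\s):\mathcal H\to M\times\overline M$. We find that $Q=\{(h,u):\s(h)=\tau(u)\}$ and $\tau^*\mathcal H$ are symplectic. As $\tau$ meets all orbits transversely, $\t:Q\to M$ is a surjective submersion. So multiplication makes $Q$ an $(\mathcal H,\tau^*\mathcal H)$-bibundle, and the forms inherit multiplicativity from $\mathcal H$.
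\end{proof}

\subsection{The Picard group}
Isomorphism classes of $(\G,\G)$-bimodules form a group $\Pic(\G)$ under tensor product. It is a Morita invariant, and $\Pic(M)$ means $\Pic(\Sigma(M))$.

A Lie groupoid isomorphism $\Theta:\G\to\G'$ covering $\theta:X\to X'$ gives a bibundle
\[ P_\Theta=\{(g',u):\s(g')=\theta(u)\},\qquad J(g',u)=u,\quad J'(g',u)=\t(g'). \]
The left action is multiplication, and $(g',u)\cdot g=(g'\Theta(g),\s(g))$. If $\Theta$ is symplectic, then $P_\Theta$ is a bimodule with the form pulled back from $\G'$, and $P_{\Theta'}\otimes P_\Theta\cong P_{\Theta'\Theta}$. A \emph{bisection} of a bibundle is a smooth section $\sigma$ of $J$ such that $J'\sigma$ is a diffeomorphism.

\begin{lemma}[{\cite[\S3.2]{BW}}]\label{lem:bisection}
A bibundle with a bisection $\sigma$ is isomorphic to $P_\Theta$ for an isomorphism $\Theta$ covering $J'\sigma$. For an automorphism $\Theta$ of $\G$, the bibundles $P_\Theta$ and $\G$ are isomorphic if and only if $\Theta$ is conjugation $g\mapsto\beta(\t g)\,g\,\beta(\s g)\inv$ by a bisection $\beta$ of $\G$.
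\end{lemma}

\begin{proof}
By principality, the equation $\sigma(\t g)\cdot g=\Theta(g)\cdot\sigma(\s g)$ defines an isomorphism $\Theta$, and $(g',u)\mapsto g'\cdot\sigma(u)$ identifies $P_\Theta$ with $P$. For $P=\G$ the equation says that $\Theta$ is conjugation by $\sigma$. Conversely, the bisection $u\mapsto(1_{\theta u},u)$ of $P_\Theta$ satisfies the equation, and so does its image under any isomorphism $P_\Theta\to\G$.
\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

We will replace $\Sigma(M)$ by a groupoid over $T$, show that all its bimodules come from isomorphisms of a special kind, and list these isomorphisms. The present section deals with the first task. Primes refer throughout to a second stable b-symplectic manifold $M'$.

\subsection{Reduction to strips}
The conormal spaces of $\tau:T\to M$ are cotangent spaces of the $\til L_i$, on which $\pi$ is nondegenerate. Moreover $\tau$ meets every leaf in $Z$. It also meets every open leaf, since each of these borders some $Z_i$. By Lemma \ref{lem:pullback}, $\Sigma(M)$ is Morita equivalent to
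\[ \G:=\tau^*\Sigma(M)\rightrightarrows T . \]

Let $\A_i\rightrightarrows S$ be the groupoid whose arrows are the $(\gamma,a,b,u)\in\Gamma_i\times\R^2\times S$ with $u=(x,y)$ and $|e^ax|<1$. Such an arrow has source $u$ and target
\begin{equation}\label{eq:target}
u'=(e^ax,\ y+bx-\ell_i(\gamma)),
\end{equation}
and the product is $(\gamma',a',b',u')(\gamma,a,b,u)=(\gamma'\gamma,\,a+a',\,b+e^ab',\,u)$. The subgroupoid $\A$ where $\gamma=1$ is the restriction to $S$ of the coadjoint action groupoid of the affine group. Its source fibers are convex, so $\A=\Sigma(S)$.

\begin{proposition}\label{prop:model}
\leavevmode
\begin{enumerate}[(a)]
\item Over $T^\circ$, the arrows of $\G$ are the triples $(u',\nu,u)$ with $u\in S_\lambda$, $u'\in S_\kappa$ and $\nu:\lambda\to\kappa$ in $\V$. They compose as in $\V$, and the symplectic form is $\t^*\omega-\s^*\omega$.
\item There is a groupoid morphism $\chi_i:\A_i\to\G$ covering $S=S_i\subset T$. It is a local diffeomorphism, and it is a bijection between the arrows with source on the axis of $S_i$. For $u\in S_\kappa\subset S_i$ and $u'$ as in \eqref{eq:target},
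\begin{equation}\label{eq:chart}
\chi_i(\gamma,a,b,u)=(u',\phi_\kappa(\gamma),u).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) An arrow is a homotopy class of paths in $M\setminus Z$ from $\tau(u)$ to $\tau(u')$. Extend it by paths in the two half-strips to get an arrow $\nu$ from $v_\lambda$ to $v_\kappa$. This is unambiguous because half-strips are simply connected. Finally, $\tau^*\pi\inv=\omega$.

(b) We have $\Sigma(S\times\til L_i)=\A\times(\til L_i\times\til L_i)$. The quotient by $\Gamma_i$ integrates $U_i$ and has the same source fibers, so it is $\Sigma(U_i)$. An arrow of $\Sigma(U_i)$ from $\tau(u)$ to $\tau(u')$ has one lift starting at $(u,q_i)$, and this lift ends at $\gamma\inv\cdot(u',q_i)$ for a unique $\gamma\in\Gamma_i$. By \eqref{eq:deck}, recording $\gamma$ and the $\A$-component of the lift identifies the pullback of $\Sigma(U_i)$ to $S_i$ with $\A_i$.

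Let $\chi_i$ be induced by the natural morphism $\Sigma(U_i)\to\Sigma(M)$. That morphism is the identity on Lie algebroids, hence a local diffeomorphism. It is bijective on source fibers over $Z_i$, because cotangent paths and homotopies stay inside a leaf and $Z_i\subset U_i$ is a union of leaves. For $u\in S_\kappa$, extending the path as in (a) gives the loop $\gamma$ pushed off $Z_i$, which is \eqref{eq:chart}.
\end{proof}

\subsection{Bimodules away from the axes}

\begin{lemma}\label{lem:open}
Let $P$ be a $(\G',\G)$-bimodule. Then $J\inv(T^\circ)=J'^{-1}(T'^\circ)$, and on this dense open set
\begin{equation}\label{eq:form}
\Omega^P=J'^*\omega-J^*\omega .
\end{equation}
Over a product of half-strips $S'_\kappa\times S_\lambda$, the map $(J',J)$ is a trivial covering, possibly empty.
\end{lemma}

\begin{proof}
Since $J$ and $J'$ are open maps, $P$ matches open orbits with open orbits, and $J\inv(T^\circ)$ is dense. Suppose that $p\in P$ lies over $(u_0',u_0)\in S'_\kappa\times S_\lambda$. By principality,
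\[ (u',\nu,u)\longmapsto(u',\nu,u_0')\cdot p\cdot(u_0,1,u) \]
is a diffeomorphism from $S'_\kappa\times\V'_\kappa\times S_\lambda$ onto the part of $P$ over $S'_\kappa\times S_\lambda$. By multiplicativity and Proposition \ref{prop:model}(a), it pulls $\Omega^P$ back to $\omega_{u'}-\omega_u$.
\end{proof}

By density, any bibundle isomorphism between $(\G',\G)$-bimodules is symplectic. So is any Lie groupoid isomorphism $\G\to\G'$ whose base map preserves $\omega$. Lemma \ref{lem:bisection} therefore applies below with no further checks on the forms.

\section{Bimodules over the strips}\label{sec:rigid}

\begin{definition}
A map from an open subset of $T$ to $T'$ is \emph{rigid} if it sends each component of its domain into one strip by a formula
\[ (x,y)\mapsto(\epsilon x,\,y+c),\qquad \epsilon=\pm1,\quad c\in\R . \]
A smooth local section $\sigma$ of $J:P\to T$ is \emph{rigid} if $J'\sigma$ is rigid. A \emph{band} is a subset $(-1,1)\times A$ of a strip, where $A\subset\R$ is an open interval, possibly all of $\R$.
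\end{definition}

Rigid maps preserve $\omega$. For the bimodule $\G$, where $J=\s$ and $J'=\t$, each $\gamma\in\Gamma_i$ gives a rigid section over $S_i$:
\[ \hat\gamma(u)=\chi_i(\gamma,0,0,u),\qquad \t\hat\gamma(x,y)=(x,y-\ell_i(\gamma)). \]
There are no others.

\begin{lemma}\label{lem:unique}
A rigid section $\beta$ of $\G$ over a band $B\subset S_i$ equals $\hat\gamma|_B$ for a unique $\gamma\in\Gamma_i$.
\end{lemma}

\begin{proof}
Near a point of the axis, Proposition \ref{prop:model}(b) lets us write $\beta(u)=\chi_i(\gamma,a(u),b(u),u)$ with $\gamma$ constant and $a,b$ smooth. Rigidity says that
\[ (e^ax,\ y+bx-\ell_i(\gamma))=(\epsilon x,\ y+c). \]
This forces $\epsilon=1$, $a=0$, $c=-\ell_i(\gamma)$ and $b=0$, so $\beta=\hat\gamma$ near that point. Since $\chi_i$ is injective over the axis, $\gamma$ is unique. It is therefore constant along the axis of $B$.

On each half of $B$, the sections $\beta$ and $\hat\gamma$ have the same source and the same target. Their $\V$-components are constant by continuity, and they agree near the axis. Hence $\beta=\hat\gamma$ on $B$.
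\end{proof}

\begin{proposition}\label{prop:exist}
Every $(\G',\G)$-bimodule $P$ has a rigid bisection.
\end{proposition}

\begin{proof}
\emph{Step 1: a rigid section exists near each point of an axis.} Take any section $\sigma$ of $J$ on a small rectangle $R$ centered at the point, and write $J'\sigma=(x',y')\in S'_j$. The functions $x\circ J$ and $x\circ J'$ on $P$ are submersions with the same zero set, by Lemma \ref{lem:open}. Their ratio is thus smooth and nowhere zero, so $x'=\epsilon e^ax$ with $a$ smooth and $\epsilon=\pm1$. By \eqref{eq:form}, off the axis we have
\[ \sigma^*\Omega^P=da\wedge dy'+\frac{dx}{x}\wedge d(y'-y). \]
The left side is smooth, so $\partial_y(y'-y)=0$ on the axis. Hence $y'=y+c+bx$ with $c$ constant and $b$ smooth. Put $\theta(x,y)=(\epsilon x,y+c)\in S'_j$. The arrow
\[ g(u)=\chi'_j\bigl(1,a(u),\epsilon b(u),\theta u\bigr) \]
goes from $\theta u$ to $J'\sigma(u)$. So $u\mapsto g(u)\inv\cdot\sigma(u)$ is a rigid section covering $\theta$.

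\emph{Step 2: it extends to the band containing $R$ of the same height.} On each half of $R$, the section lifts $u\mapsto(\theta u,u)$ through the trivial covering of Lemma \ref{lem:open}. It lies in a single sheet, and we extend it within that sheet.

\emph{Step 3: the bands can be matched.} Let $\sigma_1,\sigma_2$ be rigid sections over overlapping bands $B_1,B_2$, covering $\theta_1,\theta_2$. By principality,
\[ \sigma_1(u)=\beta(\theta_2u)\cdot\sigma_2(u)\qquad(u\in B_1\cap B_2) \]
for a smooth section $\beta$ of $\G'$ over the band $\theta_2(B_1\cap B_2)$. Since $\t\beta=\theta_1\theta_2\inv$ is rigid, Lemma \ref{lem:unique} shows that $\beta$ is the restriction of some $\hat\gamma$. Then $u\mapsto\hat\gamma(\theta_2u)\cdot\sigma_2(u)$ is a rigid section on all of $B_2$ which agrees with $\sigma_1$ on the overlap.

By Steps 1 and 2, each $S_i$ is covered by bands $B_k$, $k\in\Z$, which carry rigid sections and of which only consecutive ones meet. Correct these sections one at a time, moving outward from $k=0$. This gives a rigid section $\sigma$ on all of $T$.

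The map $J'\sigma$ sends each $S_i$ diffeomorphically onto a strip $S'_{F(i)}$, and it induces the same bijection of orbits as $P$. An orbit which meets an axis is contained in that axis. Hence $F:I\to I'$ is bijective and $\sigma$ is a bisection.
\end{proof}

\section{Picard groups of stable b-symplectic manifolds}\label{sec:main}

\subsection{Isomorphisms of discrete presentations}

\begin{definition}\label{def:iso}
An \emph{isomorphism} $\F:\Gr\to\Gr'$ consists of a bijection $F:I\to I'$, signs $\epsilon_i$, group isomorphisms $\psi_i:\Gamma_i\to\Gamma'_{Fi}$, and a groupoid isomorphism $\Psi:\V\to\V'$ sending $\kappa=(i,\pm)$ to $F\kappa:=(Fi,\pm\epsilon_i)$. We require
\begin{equation}\label{eq:iso}
\ell'_{Fi}\,\psi_i=\ell_i,\qquad \Psi\phi_\kappa=\phi'_{F\kappa}\psi_i .
\end{equation}
Isomorphisms are composed by composing these maps.
\end{definition}

We write $C_g$ for conjugation by $g$. Each $\gamma=(\gamma_i)\in\prod_i\Gamma_i$ defines an automorphism $C_\gamma$ of $\Gr$ which fixes all half-edges. It has $\psi_i=C_{\gamma_i}$ and
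\[ \Psi(\nu)=\phi_\kappa(\gamma_i)\,\nu\,\phi_\lambda(\gamma_j)\inv\qquad\text{for }\nu:\lambda\to\kappa, \]
where $\kappa$ is a half-edge of $i$ and $\lambda$ is a half-edge of $j$. The $C_\alpha$ with $\alpha\in\prod_iH_i$ are called \emph{inner}. They form a normal subgroup of $\Aut(\Gr)$, with quotient $\OutAut(\Gr)$. Choose $t_i\in\Gamma_i$ with $\ell_i(t_i)=\rho_i$. The \emph{twisting automorphism} $\F_i$ is $C_\gamma$ for $\gamma_i=t_i$ and all other entries trivial.

\begin{proposition}\label{prop:iso}
The Lie groupoid isomorphisms $\G\to\G'$ covering rigid maps are in bijection with the pairs $(\F,c)$, where $\F:\Gr\to\Gr'$ is an isomorphism and $c\in\R^N$. Composition corresponds to
\begin{equation}\label{eq:product}
(\F',c')(\F,c)=(\F'\F,\ c'\circ F+c).
\end{equation}
\end{proposition}

\begin{proof}
Given $(\F,c)$, let $\theta$ map $S_i$ to $S'_{Fi}$ by $(x,y)\mapsto(\epsilon_ix,y+c_i)$. Define $\Theta=\Theta_{\F,c}$ by
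\begin{align*}
\Theta(u',\nu,u)&=(\theta u',\Psi\nu,\theta u),\\
\Theta\bigl(\chi_i(\gamma,a,b,u)\bigr)&=\chi'_{Fi}(\psi_i\gamma,\,a,\,\epsilon_ib,\,\theta u).
\end{align*}
By \eqref{eq:target}, \eqref{eq:chart} and \eqref{eq:iso}, the second formula agrees with the first off the axes. Over the axes $\chi_i$ is bijective, so $\Theta$ is well defined. It is smooth because each $\chi_i$ is a local diffeomorphism. Both formulas respect products, and two composable arrows lie both over $T^\circ$ or both over one axis, so $\Theta$ is a morphism. The formulas also give \eqref{eq:product}. In particular $\Theta$ is invertible.

Conversely, let $\Theta$ be an isomorphism covering a rigid map $\theta$. This map determines $F$, the $\epsilon_i$ and $c$. Half-strips are connected and $\V'$ is discrete, so the first formula holds for a unique isomorphism $\Psi:\V\to\V'$. For $\gamma\in\Gamma_i$, the section $\Theta\circ\hat\gamma\circ\theta\inv$ over $S'_{Fi}$ is rigid. By Lemma \ref{lem:unique} it equals $\widehat{\psi_i\gamma}$ for a unique $\psi_i\gamma\in\Gamma'_{Fi}$. The map $\psi_i$ is a homomorphism, and $\Theta\inv$ provides its inverse. Comparing the targets and the $\V'$-components of the two sections gives \eqref{eq:iso}. We thus obtain a pair $(\F,c)$. When applied to an isomorphism built in the first paragraph, this procedure returns the original pair.

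It remains to see that $\Theta=\Theta_{\F,c}$. The two agree over $T^\circ$ and on the sections $\hat\gamma$. They induce the same map of Lie algebroids over $T^\circ$, hence everywhere by continuity. So, for $u$ on the axis of $S_i$, they agree on the connected group $\{\chi_i(1,a,b,u)\}$. Every arrow with source $u$ is a product $\hat\gamma(u)\,\chi_i(1,a,b,u)$, which finishes the proof.
\end{proof}

\begin{theorem}\label{thm:morita}
Two stable b-symplectic manifolds are Morita equivalent exactly when their discrete presentations are isomorphic.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:exist} and Lemma \ref{lem:bisection}, a $(\G',\G)$-bimodule exists if and only if some isomorphism $\G\to\G'$ covers a rigid map. Now apply Proposition \ref{prop:iso}.
\end{proof}

\subsection{The Picard group}
The rule \eqref{eq:product} defines the group $\Aut(\Gr)\ltimes\R^N$, in which automorphisms act on $\R^N$ by permuting coordinates. The subgroup $\R^N$ consists of lifts of the modular flows $y\mapsto y+c_i$ of the strips. Inner automorphisms act trivially on $\R^N$, so $\OutAut(\Gr)\ltimes\R^N$ is defined as well.

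\begin{proposition}\label{prop:kernel}
The map $(\F,c)\mapsto[P_{\Theta_{\F,c}}]$ is a surjective homomorphism
\[ \Aut(\Gr)\ltimes\R^N\longrightarrow\Pic(\G)\cong\Pic(M). \]
Its kernel consists of the pairs $(C_\gamma,-\ell(\gamma))$ with $\gamma\in\prod_i\Gamma_i$, where $\ell(\gamma)=(\ell_i(\gamma_i))_{i\in I}$.
\end{proposition}

\begin{proof}
It is a homomorphism by Proposition \ref{prop:iso}. It is onto by Proposition \ref{prop:exist}, Lemma \ref{lem:bisection} and Proposition \ref{prop:iso}. By Lemma \ref{lem:bisection}, $(\F,c)$ lies in the kernel exactly when $\Theta_{\F,c}$ is conjugation by a bisection $\beta$. In that case $\t\beta=\theta$, so $\beta$ is rigid. By Lemma \ref{lem:unique}, the rigid bisections are those given by some $\hat\gamma_i$ on each $S_i$.

Conjugation by such a bisection covers $y\mapsto y-\ell_i(\gamma_i)$ on $S_i$. It conjugates $\Gamma_i$ by $\gamma_i$, and by \eqref{eq:chart} it acts on $\V$ as $C_\gamma$ does. It therefore corresponds to $(C_\gamma,-\ell(\gamma))$.
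\end{proof}

\begin{theorem}\label{thm:picard}
For a stable b-symplectic manifold $M$ with discrete presentation $\Gr$,
\[ \Pic(M)\cong\bigl(\OutAut(\Gr)\ltimes\R^N\bigr)/H, \]
where $H$ is the discrete normal subgroup
\[ H=\bigl\{\bigl([C_{t^k}]\inv,\ (k_i\rho_i)_i\bigr):k\in\Z^N\bigr\}\cong\Z^N,\qquad t^k=(t_i^{k_i})_i . \]
For finite $N$, it is freely generated by the elements $([\F_i]\inv,\rho_i\mathbf e_i)$, where $(\mathbf e_i)$ is the standard basis of $\R^N$.
\end{theorem}

\begin{proof}
Each $\gamma\in\prod_i\Gamma_i$ is uniquely a product $\alpha\,t^{-k}$ with $\alpha\in\prod_iH_i$ and $k\in\Z^N$. So the kernel in Proposition \ref{prop:kernel} contains all pairs $(C_\alpha,0)$, and its quotient by them is $H$. The projection to $\R^N$ maps $H$ bijectively onto the lattice $\prod_i\rho_i\Z$, so $H$ is discrete. (For infinite $N$, discreteness refers to the box topology on $\R^N$.)
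\end{proof}

\begin{remark}
The generators of $H$ are the ones found in \cite[\S7.3]{V}. Two points there should be read as above. First, for infinite $N$ the kernel contains infinite products of the generators. Second, the semidirect product is described there by an action of $\R^N$ on $\OutAut(\Gr)$. The normal factor is in fact $\R^N$, since $(\id,c)(\F,0)(\id,-c)=(\F,c\circ F-c)$.
\end{remark}

\subsection{Comparison with the decorated graph}\label{sec:dictionary}
We check that our definitions agree with those of \cite[\S\S6--7]{V}, so that the theorems above are the ones stated there.

Choose a base point in each open leaf $V$, and paths joining it to the points $v_\kappa\in V$. An arrow $\lambda\to\kappa$ of $\V$ becomes a triple $(\kappa,g,\lambda)$ with $g\in\pi_1(V)$, and $\phi_\kappa$ takes values in $\pi_1(V)$. The graph of \cite{V} has a vertex for each $V$, labeled by its sign and by $\pi_1(V)$. It has an edge for each $i$, labeled by
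\[ \rho_i,\qquad H_i,\qquad \hol_i=C_{t_i}|_{H_i},\qquad \phi_\kappa|_{H_i},\qquad w_\kappa=\phi_\kappa(t_i)\qquad(\kappa=(i,\pm)). \]
The elements $w_\kappa$ are denoted $\gamma_i^\pm$ there.

An isomorphism in \cite{V} starts with a graph isomorphism $F$ preserving periods. On each connected component, $F$ preserves all signs or reverses them all. It comes with isomorphisms $\psi_i$ of edge groups $H_i$, elements $h_i\in H'_{Fi}$, an isomorphism $\psi_\kappa$ of vertex groups for each half-edge, and elements $g_{\kappa\lambda}$ of the target vertex group for half-edges at a common vertex. The conditions are:
\begin{enumerate}[(i)]
\item $\hol'_{Fi}\,\psi_i=C_{h_i}\psi_i\,\hol_i$;
\item $\psi_\kappa=C_{g_{\kappa\lambda}}\psi_\lambda$ and $g_{\kappa\lambda}g_{\lambda\mu}=g_{\kappa\mu}$;
\item $\psi_\kappa\phi_\kappa=\phi'_{F\kappa}\psi_i$ on $H_i$, and $\phi'_{F\kappa}(h_i)=w'_{F\kappa}\psi_\kappa(w_\kappa)\inv$.
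\end{enumerate}

\begin{lemma}
These data correspond bijectively to the isomorphisms of Definition \ref{def:iso}, through
\[ \psi_i(t_i)=h_i\inv t'_{Fi},\qquad \Psi(\kappa,g,\lambda)=(F\kappa,\ \psi_\kappa(g)g_{\kappa\lambda},\ F\lambda). \]
\end{lemma}

\begin{proof}
We have $\Gamma_i=H_i\rtimes\langle t_i\rangle$. An isomorphism $\Gamma_i\to\Gamma'_{Fi}$ compatible with $\ell$ forces the periods to agree, restricts to an isomorphism $H_i\to H'_{Fi}$, and sends $t_i$ to some $h_i\inv t'_{Fi}$. Conversely, such data define an isomorphism exactly when (i) holds. Any $\Psi$ has the stated form, with $\psi_\kappa$ and $g_{\kappa\lambda}$ read off from the arrows $(\kappa,g,\kappa)$ and $(\kappa,1,\lambda)$. Condition (ii) says that the formula respects products. Finally, (iii) is the equation $\Psi\phi_\kappa=\phi'_{F\kappa}\psi_i$ on $H_i$ and on $t_i$.
\end{proof}

Under this correspondence a composite $\F'\F$ has the elements $h'_{Fi}\psi'_{Fi}(h_i)$ and $g'_{F\kappa,F\lambda}\psi'_{F\lambda}(g_{\kappa\lambda})$. This is the composition law of \cite{V}, apart from a misprinted index there ($\psi'_{F\kappa}$ in place of $\psi'_{F\lambda}$). For $\alpha\in\prod_iH_i$, the automorphism $C_\alpha$ has
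\[ \psi_i=C_{\alpha_i},\qquad h_i=\hol_i(\alpha_i)\alpha_i\inv,\qquad g_{\kappa\lambda}=\phi_\kappa(\alpha_i)\phi_\lambda(\alpha_j)\inv . \]
The automorphism $\F_i$ has $\psi_i=\hol_i$, $h_i=1$, and $g_{\kappa\lambda}=w_\kappa$ for $\kappa=(i,\pm)$ and $\lambda\neq\kappa$. These are the inner and twisting automorphisms of \cite{V}.

\section{Applications and examples}\label{sec:examples}

\subsection{Simply connected leaves}
Suppose that all symplectic leaves of $M$ are simply connected. Then $\Gamma_i\cong\rho_i\Z$ and every $C_\gamma$ is the identity. Also $\Aut(\Gr)$ is the group $A$ of graph automorphisms preserving periods. Hence $\Pic(M)\cong A\ltimes\prod_i\R/\rho_i\Z$. For the sphere with one singular circle we recover $\Z_2\times\mathbb S^1$, in agreement with \cite{RS}.

\subsection{Removing stability}
Let $M$ be an oriented b-symplectic manifold, each of whose components meets $Z$, and suppose only that every $Z_i$ is compact. The normal form theorem \cite{GMP} (see also \cite[\S3]{C}) provides a collar $(-1,1)\times Z_i$ on which $\pi\inv=\frac{dx}{x}\wedge\eta_i+\zeta_i$. Here $\eta_i$ and $\zeta_i$ are a closed $1$-form and a closed $2$-form on $Z_i$, and $\eta_i\wedge\zeta_i^{n-1}$ is nowhere zero. Definitions \ref{def:presentation} and \ref{def:iso} make sense with $\ell_i(\gamma)=\int_\gamma\eta_i$.

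\begin{theorem}\label{thm:nonstable}
Theorem \ref{thm:morita} and Proposition \ref{prop:kernel} hold for such manifolds.
\end{theorem}

\begin{proof}
Their proofs use stability only through the product decomposition $S\times\til L_i$ of the universal cover of the collar and the formula \eqref{eq:deck}. To obtain these, let $Y$ be the vector field on $Z_i$ with $\eta_i(Y)=1$ and $\iota_Y\zeta_i=0$. It is complete. On the universal cover $\til Z_i$ write $\eta_i=dy$, with $y=0$ at the base point. The flow of $Y$ identifies $\til Z_i$ with $\R\times\til L_i$, where $\til L_i=y\inv(0)$ is then connected and simply connected. The form $\zeta_i$ is closed and annihilated by $Y$, so it is pulled back from $\til L_i$, where it is symplectic. Deck transformations preserve $dy$ and commute with the flow, which gives \eqref{eq:deck}.
\end{proof}

\begin{example}
Let $M=(-1,1)\times\mathbb T^3$, with constant forms $\eta$ and $\zeta$ such that the three periods of $\eta$ are rationally independent. Then $\Gamma=\Z^3$ and $\ell$ is injective. The only nontrivial automorphism of $\Gr$ exchanges the two sides, and every $C_\gamma$ is the identity. Hence $\Pic(M)\cong\Z_2\times\R/\ell(\Z^3)$. The subgroup $\ell(\Z^3)$ is dense, so the discreteness in Theorem \ref{thm:picard} does depend on stability.
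\end{example}

\end{document}
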